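# Asymptotic Gaussian Equivalence for Functional Linear Quantile Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** In functional linear quantile regression, each conditional quantile of a scalar response is an affine functional of a random curve. We prove that, over a continuum of quantile indices, this model is asymptotically a Gaussian regression. After a vanishing fraction of the sample is spent on a pilot estimate, the remaining responses can be converted into curves, each equal to the conditional quantile function plus a scaled Brownian bridge. The total variation error for the whole data set is polynomially small. The conversion does not use the distribution of the covariate, needs no condition on its eigenvalues or eigenfunctions, and works for slopes of any positive smoothness. When all quantiles are modeled, the experiment is equivalent in Le Cam's sense to a white noise experiment. Up to a logarithmic factor in the radius of the parameter set, positive smoothness is also necessary. For smoothness above $1/2$, the conversion is a single ridge regression. We obtain confidence bands, simultaneous in the argument of the slope and in the quantile index, with no rate condition on the tuning parameter.

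**Keywords:** Le Cam distance, quantile process, function-on-function regression, simultaneous confidence bands.

## 1. Introduction

Regression on a random curve is a basic problem of functional data analysis. For the conditional mean, optimal estimation has been studied through principal components (Hall and Horowitz, 2007) and through roughness penalties (Yuan and Cai, 2010). This paper concerns functional linear quantile regression (FLQR), for which Cardot, Crambes and Sarda (2005) proposed a spline estimator and Kato (2012) obtained minimax rates over a range of quantile indices.

Inference is better understood for means than for quantiles. Intervals and bands for functional mean regression were developed by Shang and Cheng (2015), Imaizumi and Kato (2019) and, for a functional response, Dette and Tang (2024). Gaussian approximations of series quantile regression estimators are due to Chao, Volgushev and Cheng (2017) and Belloni et al. (2019). For FLQR, Sang, Shang and Du (2022) derived a Bahadur representation for a smoothed, penalized estimator, and built intervals and bands at a fixed quantile index. Their theory requires smoothness above $1/2$, a basis with prescribed growth that diagonalizes both the covariance and the penalty, and several rate conditions on the tuning parameters.

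Each of these results approximates a particular estimator. One may ask instead whether the data themselves can be treated as Gaussian. This would settle the approximation problem for all estimators, tests and bands at once. The relevant notion is Le Cam's asymptotic equivalence, established for nonparametric regression by Brown and Low (1996) and for density estimation by Nussbaum (1996).

With Gaussian errors, equivalence is known for multivariate, functional linear and additive regression (Reiß, 2008; Meister, 2011; Jirak, Meister and Rohde, 2026). Meister's theorem is the closest to ours. The sharp results for non-Gaussian independent data use Hungarian or dyadic quantile couplings along an interval (Grama and Nussbaum, 1998; Brown et al., 2004; Ray and Schmidt-Hieber, 2018). Functional covariates have no such ordering, and in FLQR the error law is unknown and changes with the covariate.

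Our main tool is a coupling of likelihood ratios that needs no ordering of the observations. It transports the score along a Gaussian interpolation, an idea used by Otto and Villani (2000) and Bonis (2020) to bound Wasserstein distances. We choose the velocity so that the error in a coarse direction involves only the leverage of coarse directions, and we control it under every local alternative. The triangular transformation of Reiß (2008) has a similar purpose for Gaussian data. Localization by sample splitting follows Nussbaum (1996).

The contributions are as follows. First, we reduce FLQR to a function-on-function regression with Brownian bridge errors, for an unknown design and any positive smoothness of the slope. Second, we prove a two-sided white noise equivalence when all quantiles are modeled, together with a counterexample at smoothness zero. Third, we give an explicit reduction for smoothness above $1/2$ and derive simultaneous confidence bands.

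Section 2 describes the model and the transformation, Section 3 states the results, and Section 4 concludes. The proofs are in the appendix.

## 2. Model and Estimation

Let $X$ be a random element of $L^2[0,1]$ and let $Y$ be real. Put $\mathcal H=\mathbb R\times H^m[0,1]$, where $H^m$ is the Sobolev space of order $m$. Define $Z\in\mathcal H$ by $\langle Z,(\alpha,\beta)\rangle=\alpha+\int_0^1X\beta$. We observe $n$ independent copies of $(X,Y)$, whose conditional quantiles satisfy
$$Q(\tau\mid X)=\alpha(\tau)+\int_0^1X(t)\beta(t,\tau)\,dt=\langle Z,\theta(\tau)\rangle,\qquad \tau\in\mathcal U. \tag{2.1}$$
Inference concerns $\theta$ on a fixed interval $\mathcal T=[\tau_1,\tau_2]$. We treat two cases.

- **Partial model.** The set $\mathcal U\subset(0,1)$ is a compact interval with $\mathcal T$ in its interior. Nothing is assumed about the other quantiles.
- **Complete model.** Here $\mathcal T=\mathcal U=[0,1]$ and the response has a known range, normalized so that $\theta(0)=(0,0)$ and $\theta(1)=(1,0)$.

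Write $\|v\|_l$ for the $H^l(\mathcal T)$ norm of a real or $\mathcal H$-valued function. For a positive operator $A$ on $\mathcal H$, put $\|v\|_{l,A}=\|A^{1/2}v\|_l$. Primes denote derivatives in $\tau$.

We fix $m\in(0,2]$ and an integer $r\ge4$. Smoother slopes are covered by taking $m=2$. The radius $M\ge1$ may be fixed or may grow, provided $M=O(\log n)$. Set
$$\nu=\frac1{2m+1},\qquad \varepsilon^2=n^{-1/(1+\nu)}.$$

### 2.1 Pilot estimator

Split the indices into $\mathcal I_0$ and $\mathcal I$, with $n/\log n\le|\mathcal I_0|\le2n/3$. Let $\tilde\Sigma$ and $\hat\Sigma$ be the averages of $Z_i\otimes Z_i$ over $\mathcal I_0$ and $\mathcal I$, and let $\Sigma=\mathrm E\,Z\otimes Z$.

Let $\mathcal B=\{\vartheta:\|\vartheta\|_r\le M\}$, with the boundary values imposed in the complete model. With $\rho_\tau(x)=x(\tau-1\{x<0\})$, the pilot $\tilde\theta$ is the minimum-norm solution of the convex program
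$$\min_{\vartheta\in\mathcal B}\ \sum_{i\in\mathcal I_0}\int_{\mathcal T}\rho_\tau\big(Y_i-\langle Z_i,\vartheta(\tau)\rangle\big)\,d\tau. \tag{2.2}$$
Put $Q_i=\langle Z_i,\theta\rangle$ and $\tilde Q_i=\langle Z_i,\tilde\theta\rangle$. Let $Y_i^c$ be $Y_i$ clipped to the interval between $\tilde Q_i(\tau_1)$ and $\tilde Q_i(\tau_2)$. In the complete model $Y_i^c=Y_i$.

### 2.2 Gaussian counterparts

We compare four experiments, each indexed by the unknown law of $(X,Y)$.

- $\mathcal E_n$ consists of the original data.
- $\mathcal E_n^c$ consists of the pilot sample and $(X_i,Y_i^c)$, $i\in\mathcal I$.
- $\mathcal F_n$ consists of the pilot sample and $(X_i,R_i)$, $i\in\mathcal I$, where the $B_i$ are independent standard Brownian bridges and
$$R_i(\tau)=\alpha(\tau)+\int_0^1X_i(t)\beta(t,\tau)\,dt+\tilde Q_i'(\tau)B_i(\tau),\qquad\tau\in\mathcal T. \tag{2.3}$$
- $\mathcal G_n$, defined in the complete model, consists of $(X_i,\Xi_i)$, $i\le n$. With $p$ the conditional density of $Y$ and $\mathsf B_i$ independent Brownian motions,
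$$d\Xi_i(y)=2\sqrt{p(y\mid X_i)}\,dy+d\mathsf B_i(y),\qquad y\in[0,1]. \tag{2.4}$$

Model (2.3) is a linear function-on-function regression with Gaussian errors of known covariance.

The deficiency $\delta(\mathcal E,\mathcal F)$ is the infimum, over Markov kernels applied to the data of $\mathcal E$, of the worst-case total variation distance to the data of $\mathcal F$. The Le Cam distance $\Delta$ is the larger of the two deficiencies.

### 2.3 An explicit transformation

Suppose that all $\tilde Q_i'$ are positive. Otherwise the output is arbitrary. Put $U_i=\tilde Q_i^{-1}(Y_i^c)$, and let $P_0$ be the law of a uniform variable clipped to $\mathcal T$. Define
$$D\psi(u)=-\psi'(u)\quad(\tau_1<u<\tau_2),\qquad D\psi(\tau_1)=-\frac{\psi(\tau_1)}{\tau_1},\qquad D\psi(\tau_2)=\frac{\psi(\tau_2)}{1-\tau_2}.$$
In the complete model the two endpoint values are dropped, and all perturbations vanish at $0$ and $1$. In both models $D\psi$ has mean zero under $P_0$, and $\|D\psi\|_{L^2(P_0)}\asymp\|\psi\|_1$. The score of $U_i$ in direction $v$ is
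$$g_i(v)=D\big(\langle Z_i,v\rangle/\tilde Q_i'\big).$$

A *white noise with mean $g$* is a Gaussian process $W(f)$, $f\in L^2(P_0)$, with mean $\int fg\,dP_0$ and covariance $\int f_1f_2\,dP_0$. If $g=D\psi$, direct calculation gives
$$W(\tau-1\{\cdot\le\tau\})=\psi(\tau)+B(\tau),\qquad\tau_1\le\tau<\tau_2, \tag{2.5}$$
for a Brownian bridge $B$. This curve determines $W$ apart from the independent ancillary variable $W(1)$. Observing $R_i$ is therefore equivalent to observing a white noise with mean $g_i(\theta-\tilde\theta)$.

Choose a finite-dimensional space $E\subset H^r(\mathcal T;\mathcal H)$ of perturbations whose orthogonal projection $v\mapsto v^*$ satisfies, for every perturbation $v$,
$$\|v-v^*\|_{H^1(\mathcal T;\,\mathbb R\times L^2)}\le n^{-1}\|v\|_r. \tag{2.6}$$
The span of the leading singular vectors of this compact embedding will do. For a small constant $\eta>0$, define
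$$|v|^2=n^{-2\eta}\big(\|v\|_r^2+\varepsilon^{-2}\|v\|_{0,\tilde\Sigma}^2\big).$$
Identify $(E,|\cdot|)$ with a Euclidean space. Let $\phi_i(u)\in E$ represent $v\mapsto g_i(v)(u)$, and put
$$S=\sum_{i\in\mathcal I}\phi_i(U_i),\qquad V=\sum_{i\in\mathcal I}\int\phi_i\phi_i^{\mathsf T}dP_0.$$
Simulate independent centered white noises $W_i^\circ$, with bridges $B_i^\circ$ as in (2.5), and a standard normal vector $N$ in $E$. The transformed data are
$$\hat h=(I+V)^{-1}\Big\{S-\sum_{i\in\mathcal I}W_i^\circ(\phi_i)+\sqrt2N\Big\},\qquad \hat R_i=\langle Z_i,\tilde\theta+\hat h\rangle+\tilde Q_i'B_i^\circ. \tag{2.7}$$

## 3. Theoretical Properties

We write $A\prec B$ if $A\le(\log n)^CB$ for a constant $C$ and all large $n$, uniformly over the model. For operators this refers to the positive semidefinite order. The exponent $c>0$ depends only on $m,r,\eta$ and may change between lines. All statements are for large $n$.

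### 3.1 Conditions and pilot error

**Assumption 1.** $\mathrm E\exp(\|X\|_{L^2}/M)\le2$, and $\mathrm E\langle Z,v\rangle^4\le M(\mathrm E\langle Z,v\rangle^2)^2$ for all $v\in\mathcal H$.

**Assumption 2.** $\|\theta\|_{H^r(\mathcal U;\mathcal H)}\le M$, and almost surely $\langle Z,\theta'(\tau)\rangle\ge1/M$ for all $\tau\in\mathcal U$.

The parameter set consists of all laws satisfying (2.1) and these assumptions.

**Remark 3.1.** Assumption 1 follows from the moment and centering conditions of Sang, Shang and Du (2022). The covariance may be singular, and it need not be aligned with the Sobolev norm. Assumption 2 asks for smoothness of $\theta$ in $\tau$, whereas those authors ask for smoothness of the conditional density.

**Lemma 3.1.** *(i) The eigenvalues of $\Sigma$ satisfy $\sigma_k\prec k^{-1/\nu}$, and $\operatorname{tr}\Sigma(\Sigma+\lambda)^{-1}\prec\lambda^{-\nu}$ for $0<\lambda\le1$. For every bounded positive operator $T$, $\mathrm E\langle Z,TZ\rangle^2\le M(\mathrm E\langle Z,TZ\rangle)^2$.*

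*(ii) There is $c_1=c_1(m)>0$ such that, with probability at least $1-n^{-c}$,*
$$\max_i\|X_i\|_{L^2}\prec1,\qquad\max_i\langle Z_i,(I+\varepsilon^{-2}\Sigma)^{-1}Z_i\rangle\le n^{-c_1},$$
*and $I+n\Sigma\prec I+nA\prec I+n\Sigma$ for $A=\tilde\Sigma$ and $A=\hat\Sigma$.*

**Lemma 3.2.** *With probability at least $1-n^{-c}$, $\|\tilde\theta-\theta\|_{0,\Sigma}\le n^{\eta/2}\varepsilon$. In the complete model, some $\mathcal B$-valued estimator based on $(X_i,\Xi_i)$, $i\in\mathcal I_0$, has the same property.*

### 3.2 Gaussian equivalence for FLQR

The next result is independent of the quantile model. For a tuple of functions write $\|g\|_{L^p}^p=\sum_i\int|g_i|^pdP_0$.

**Proposition 3.1 (Coupling of likelihood ratios).** *Let $P_0$ be a probability on a standard Borel space. For $i\le n$ and $0\le j\le J$, let $\phi_i^j$ be measurable maps into the unit ball of a Euclidean space $E$. Suppose that $\phi_i^0=0$ and that $\phi_i=\phi_i^J$ has mean zero. Define $S$ and $V$ as above, and put*
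$$G_jh=(\langle h,\phi_i^j\rangle)_i,\qquad G=G_J,\qquad\|h\|_*^2=|h|^2+\|Gh\|_{L^2}^2.$$
*Let $\kappa\ge1$ and $\ell_{ij}$ be constants such that, for all $h$ and $j\ge1$,*
$$\|G_jh\|_{L^2}\le\kappa\|h\|_*,\qquad\max\{\langle h,\phi_i^j\rangle^2,\langle h,\phi_i^{j-1}\rangle^2\}\le\ell_{ij}\|h\|_*^2.$$
*Let $\mathbb P_h$ be the law of independent $U_i$ with $P_0$-densities proportional to $e^{\langle h,\phi_i\rangle}$. Let $\mathbb G_h$ be the law of independent white noises $W_i$ with means $\langle h,\phi_i\rangle$. The following hold for all $|h|\le1$, with an absolute constant $C$.*

*(a) There are kernels $K,K'$, depending only on $P_0$ and the $\phi_i^j$, such that $\|K\mathbb P_h-\mathbb G_h\|_{TV}$ and $\|K'\mathbb G_h-\mathbb P_h\|_{TV}$ are at most*
$$C|h|+C\kappa\sum_{j=1}^J\Big\{\log(en)\Big(\sum_i\ell_{ij}\int\langle h,\phi_i^j-\phi_i^{j-1}\rangle^2dP_0\Big)^{1/2}+\|G_jh\|_{L^4}^2\Big\}.$$

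*(b) Let $N_0,N_1$ be independent standard normal vectors. Let $K_0$ draw $W$ from its conditional law under $\mathbb G_0$ given $\sum_iW_i(\phi_i)+N_1=y$, evaluated at $y=S+N_0$. Then $\|K_0\mathbb P_h-\mathbb G_h\|_{TV}$ is at most*
$$C|h|+C\|Gh\|_{L^4}^2+C\int_0^1t^{-1/2}\Big(\sum_i\int\langle\phi_i,(I+tV)^{-1}\phi_i\rangle^2dP_0\Big)^{1/2}dt.$$

In (a), the leverage $\ell_{ij}$ of level $j$ multiplies only the increment of the signal at that level. Fine levels have large leverage but carry little signal. This is what allows arbitrarily small $m$.

**Theorem 3.1 (Gaussian regression).** *Let $m>0$ and $r>3+3/(2m)$. In both models,*
$$\Delta(\mathcal E_n^c,\mathcal F_n)\le n^{-c}.$$
*The kernels leave the pilot sample and all covariates unchanged. In particular $\delta(\mathcal E_n,\mathcal F_n)\le n^{-c}$, and in the complete model $\Delta(\mathcal E_n,\mathcal F_n)\le n^{-c}$.*

**Theorem 3.2 (White noise).** *Under the same conditions, the complete model satisfies $\Delta(\mathcal E_n,\mathcal G_n)\le n^{-c}$.*

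In classical curve estimation, equivalence requires smoothness above $1/2$ (Brown and Zhang, 1998). Here, integration against a square-integrable covariate supplies that half derivative. The next theorem shows that the threshold is zero.

**Theorem 3.3 (Failure without smoothness).** *Let $m=0$ and $M=\log n$. For every fixed $r$, the complete model satisfies $\liminf_n\delta(\mathcal E_n,\mathcal G_n)>0$.*

**Theorem 3.4 (Explicit transformation).** *Let $m>1/2$ and $r>3+3/(2m)$, and let $\eta$ be sufficiently small in terms of $m$ and $r$. In both models, the joint law of the pilot sample and $(X_i,\hat R_i)_{i\in\mathcal I}$ is within $n^{-c}$ in total variation of the law of the data in $\mathcal F_n$.*

### 3.3 Confidence bands for the slope and the conditional quantile

Let $\hat R_i$ be the curves produced by Theorem 3.1 or Theorem 3.4. Let $\lambda>0$ be any function of the pilot sample and the covariates. Define
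$$\hat\theta=\frac{(\hat\Sigma+\lambda)^{-1}}{|\mathcal I|}\sum_{i\in\mathcal I}Z_i\hat R_i,\qquad\theta_\lambda=(\hat\Sigma+\lambda)^{-1}\hat\Sigma\theta,\qquad\Gamma=\frac{(\hat\Sigma+\lambda)^{-1}}{|\mathcal I|}\sum_{i\in\mathcal I}Z_i\tilde Q_i'B_i.$$
Given the pilot sample and the covariates, $\Gamma$ is a Gaussian process that can be simulated. For a bounded set $\mathcal V\subset\mathcal H$, let $q_\xi$ be the conditional $(1-\xi)$-quantile of $\sup_{v\in\mathcal V,\tau\in\mathcal T}|\langle v,\Gamma(\tau)\rangle|$. Let $C_0$ be the norm of the embedding $H^r(\mathcal T)\subset C(\mathcal T)$.

**Corollary 3.1.** *Under the conditions of Theorem 3.1:*

*(i) Jointly with the pilot sample and the covariates, the laws of $\hat\theta-\theta_\lambda$ and $\Gamma$ differ by at most $n^{-c}$ in total variation.*

*(ii) With probability at least $1-\xi-n^{-c}$, simultaneously for $v\in\mathcal V$ and $\tau\in\mathcal T$,*
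$$|\langle v,\hat\theta(\tau)-\theta(\tau)\rangle|\le q_\xi+C_0M\lambda\|(\hat\Sigma+\lambda)^{-1}v\|.$$

*(iii) In the complete model, for every loss with values in $[0,1]$ and every subset of the parameter set, the minimax risks in $\mathcal E_n$, $\mathcal F_n$ and $\mathcal G_n$ differ by at most $n^{-c}$.*

**Remark 3.2.** For $m>1/2$, point evaluations give a band for the whole surface $\beta(t,\tau)$. For every $m>0$, one obtains a band for $Q(\tau\mid x)$ over all $x$ in an $L^2$ ball. Adding a worst-case bias, as in (ii), is the standard device for Gaussian models; see Donoho (1994). Applied to the non-coverage loss, (iii) shows that the best coverage attainable at any prescribed width is asymptotically the same as in the Gaussian experiments.

## 4. Conclusions

Over a continuum of quantile indices, FLQR data can be converted into data from a Gaussian linear model without knowledge of the design law. Every procedure for that model then applies to FLQR, with asymptotically the same risk under bounded losses. In the complete model, lower bounds transfer as well.

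Several questions remain. The condition on $r$ is not claimed to be sharp. Theorem 3.3 uses a logarithmically growing radius, so the case $m=0$ with fixed $M$ is open. In the partial model, reversibility is proved for the clipped data only. For $m\le1/2$ the transformation is defined by a differential equation, and we make no claim about its computational cost.

## Appendix A. Proofs of Lemmas and Theorems

We use the interpolation inequality $\|v\|_{l,A}\lesssim\|v\|_{0,A}^{1-l/k}\|v\|_{k,A}^{l/k}$ for $l\le k$. With $\omega=1/(2r-2)$, we also have $\|f\|_{C^1}\lesssim\|f\|_1^{1-\omega}\|f\|_r^{\omega}$ for real $f$. Apply the latter to each coordinate of $v$ in an eigenbasis of a compact positive operator $A$. The inequalities of Young and Cauchy–Schwarz give
$$\|\langle z,v\rangle\|_{C^1}^2\lesssim\langle z,(I+A)^{\omega-1}z\rangle\big(\|v\|_{1,A}^2+\|v\|_r^2\big). \tag{A.1}$$
Note that $\omega\le1/6<\nu$.

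### A.1 Proof of Lemma 3.1

(i) The singular values of the embedding $\mathcal H\subset\mathbb R\times L^2$ are $O(k^{-m})$. Hence there are orthogonal projections $P_k$ of rank $k$ with
$$\|Z-P_kZ\|\lesssim k^{-m}(1+\|X\|_{L^2}). \tag{A.2}$$
Thus $k\sigma_{2k}\le\sum_{l>k}\sigma_l\prec k^{-2m}$, and the trace bound follows by summation. For the last claim, write $\langle Z,TZ\rangle=\sum_l\langle Z,T^{1/2}e_l\rangle^2$ in an orthonormal basis and use Minkowski's inequality.

(ii) With $L=10M\log n$, we have $P(\|X\|_{L^2}>L)\le2n^{-10}$.

Next let $T=(I+\varepsilon^{-2}\Sigma)^{-1/2}$, and let $\Pi$ project onto the range of $TP_k$. Then
$$\|TZ\|^2\le\|\Pi TZ\|^2+\|Z-P_kZ\|^2,\qquad\mathrm E\|\Pi TZ\|^4\le Mk^2\varepsilon^4.$$
We have $n\varepsilon^4=n^{-c_0}$ with $c_0=m/(m+1)$. For $k=\lceil n^{c_0/8}\rceil$, a union bound gives $\max_i\|\Pi TZ_i\|^2\le n^{-c_0/4}$ with probability $1-O(Mn^{-c_0/4})$. Together with (A.2), this proves the second claim.

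Finally, take $k=\lceil n^{1/m}\rceil$ and $\bar Z=P_kZ\,1\{\|X\|_{L^2}\le L\}$, with second moment $\bar\Sigma$. On $\{\max_i\|X_i\|_{L^2}\le L\}$, replacing $Z$ by $\bar Z$ changes each of the three operators in the last claim by at most a constant factor.

The matrix Chernoff inequality (Tropp, 2012) states that the average of $n'$ independent positive $k\times k$ matrices, each with mean $I$ and norm at most $b$, lies between $I/2$ and $3I/2$ with probability at least $1-2ke^{-n'/(Cb)}$. Apply it on the range of $P_k$ to
$$(\bar\Sigma+\gamma)^{-1/2}(\bar Z_i\otimes\bar Z_i+\gamma)(\bar\Sigma+\gamma)^{-1/2},\qquad\gamma=(\log n)^8/n,$$
for which $b\lesssim L^2/\gamma$. This proves the last claim. ∎

### A.2 Proof of Lemma 3.2

*Quantile data.* Let $P_n$ be the empirical law of the pilot sample, and put
$$l_{\tau,v}=\rho_\tau(Y-Q(\tau\mid X)-\langle Z,v\rangle)-\rho_\tau(Y-Q(\tau\mid X)).$$
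This function is $1$-Lipschitz in $\langle Z,v\rangle$ and vanishes at $v=0$. Symmetrization, the contraction inequality and Lemma 3.1(i) give
$$\mathrm E\sup_{\langle v,(\Sigma+\varepsilon^2)v\rangle\le b^2}|(P_n-P)l_{\tau,v}|^2\prec b^2\varepsilon^{-2\nu}/n=b^2\varepsilon^2.$$
Summing over $O(\log n)$ dyadic values of $b\ge\varepsilon$, we find that
$$w(\tau)=\sup_{\|v\|\le2C_0M}\frac{|(P_n-P)l_{\tau,v}|}{\|\Sigma^{1/2}v\|+\varepsilon}$$
satisfies $\mathrm Ew(\tau)^2\prec\varepsilon^2$.

Let $d=\tilde\theta-\theta$, and put $f=\langle Z,d(\tau)\rangle$ for a new observation. The conditional mean of $l_{\tau,d(\tau)}$ given $X$ is $\int_0^f\{F(Q(\tau\mid X)+x\mid X)-\tau\}dx\ge0$, where $F$ is the conditional distribution function.

Suppose $\|X\|_{L^2}\le L$. Then $Q'\prec1$, so the integrand has absolute value $\succ\min\{|x|,\operatorname{dist}(\tau,\partial\mathcal U)\}$. Moreover $|f|\prec\operatorname{dist}(\tau,\partial\mathcal U)$. In the partial model this holds because the distance is bounded below. In the complete model it holds because $d$ is Lipschitz and vanishes at the endpoints. The conditional mean is therefore $\succ f^2$.

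Optimality in (2.2) now gives $\|d\|_{0,\Sigma}^2\prec\|w\|_0(\|d\|_{0,\Sigma}+\varepsilon)+n^{-1}$. Hence $\mathrm E\|d\|_{0,\Sigma}^2\prec\varepsilon^2$, and Markov's inequality applies.

*White noise data.* Condition on covariates satisfying Lemma 3.1(ii). From a fixed countable dense subset of $\mathcal B$, keep the points with $\min_{i\in\mathcal I_0,\tau}\langle Z_i,\vartheta'(\tau)\rangle>1/(2M)$. Select greedily a maximal subset $\mathcal N$ that is $\varepsilon$-separated in $\|\cdot\|_{1,\tilde\Sigma}$. Some point of $\mathcal N$ lies within $2\varepsilon$ of $\theta$.

By (A.2), the eigenvalues of $\tilde\Sigma$ are $\prec k^{-1/\nu}$. In this seminorm, $\mathcal B$ therefore lies in an ellipsoid with semi-axes $\prec j^{1-r}k^{-1/(2\nu)}$, $j,k\ge1$. Since $2\nu(r-1)>1$, the number of semi-axes above $\varepsilon/4$ is $\prec\varepsilon^{-2\nu}=n\varepsilon^2$. A volume argument gives $\log|\mathcal N|\prec n\varepsilon^2$.

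Consider two of the quantile functions involved, $Q^a$ and $Q^b$, with densities $p^a$ and $p^b$. For $H=(Q^a)^{-1}\circ Q^b$, we have $\|\sqrt{p^a}-\sqrt{p^b}\|_0=\|\sqrt{H'}-1\|_0$. Also
$$|H'-1|\prec|Q^a-Q^b|+|(Q^a-Q^b)'|,\qquad|Q^a-Q^b|\prec\sup_u|H(u)-u|\le2\|\sqrt{H'}-1\|_0.$$
Consequently
$$\|Q^a-Q^b\|_0\prec\|\sqrt{p^a}-\sqrt{p^b}\|_0\prec\|Q^a-Q^b\|_1. \tag{A.3}$$

Let $b(\vartheta)$ be the $L^2$ distance between the tuples of drifts (2.4) under $\vartheta$ and $\theta$. The log-likelihood ratio is $-b(\vartheta)^2/2+b(\vartheta)N_\vartheta$, with $N_\vartheta$ standard normal. With probability at least $1-1/n$, $\max_{\mathcal N}|N_\vartheta|\prec\sqrt n\varepsilon$. By (A.3), $\min_{\mathcal N}b\prec\sqrt n\varepsilon$. The maximum likelihood estimator over $\mathcal N$ therefore has $b\prec\sqrt n\varepsilon$. By (A.3) and Lemma 3.1(ii), its error in $\|\cdot\|_{0,\Sigma}$ is $\prec\varepsilon$. ∎

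### A.3 Proof of Proposition 3.1

**Step 1: a flux for the interpolation.** Let $U_i,U_i^\circ$ be independent with law $P_0$. Abbreviate $\phi_i^j=\phi_i^j(U_i)$, $\psi_i^j=\phi_i^j(U_i^\circ)$ and $\psi_i=\psi_i^J$.

For $t\in[0,1]$ put $a=\sqrt{1-t}$ and $C_t=I+tV$, and let $\gamma_t$ be the $N(0,C_t)$ density. Let $S_t$ be $aS$ plus an independent vector with density $\gamma_t$, and let $\mu_t$ be the density of $S_t$. For smooth $f$ whose derivatives grow at most exponentially, and for $t<1$,
$$\frac d{dt}\mathrm Ef(S_t)=\frac12\sum_i\mathrm E\big\{\nabla^2f(S_t)[\psi_i,\psi_i]-a^{-1}\nabla f(S_t)[\phi_i]\big\}.$$
Expand the $i$th term about $S_t-a\phi_i$, which is independent of $(\phi_i,\psi_i)$. The first-order term has mean zero and the second-order terms cancel. With $w_i=sa\phi_i$, this leaves
$$\frac d{dt}\mathrm Ef(S_t)=\frac a2\int_0^1\sum_i\mathrm E\,\nabla^3f(S_t-w_i)\big[\phi_i\otimes\psi_i\otimes\psi_i-s\phi_i^{\otimes3}\big]ds. \tag{A.4}$$

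Telescope both tensors by the identity
$$x\otimes y\otimes y=\sum_{j=1}^J\big\{\Delta x^j\otimes y^j\otimes y^j+x^{j-1}\otimes\Delta y^j\otimes y^j+x^{j-1}\otimes y^{j-1}\otimes\Delta y^j\big\},$$
where $\Delta x^j=x^j-x^{j-1}$. In each product call the increment $z_i$ and the other two factors $p_i,q_i$. Integrate by parts in the directions $p_i$ and $q_i$.

The right side of (A.4) becomes $\int\langle\nabla f,F_t\rangle$. Here $F_t$ is the integral over $s$ of a combination, with coefficients bounded by one, of $6J$ fields of the form
$$y\mapsto\sum_i\mathrm E\big[z_i\,\partial_{p_i}\partial_{q_i}\gamma_t(y-aS+w_i)\big]. \tag{A.5}$$
Thus $\partial_t\mu_t+\operatorname{div}F_t=0$.

**Step 2: the kernels.** We use Proposition 8.1.8 of Ambrosio, Gigli and Savaré (2008). Suppose a weakly continuous curve of probabilities solves the continuity equation with a velocity $v_t$ that is locally bounded and locally Lipschitz, uniformly in $t$, and that $\int_0^1\int|v_t|\,d\mu_t\,dt<\infty$. Then the flow $T_t$ of $v_t$ exists on $[0,1]$ for $\mu_0$-almost every starting point and carries $\mu_0$ to $\mu_t$.

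These conditions hold for $v_t=F_t/\mu_t$. Indeed $\mu_t>0$, and both $\mu_t$ and $F_t$ are mixtures of Gaussian densities or their derivatives with bounded centers.

Put $S_0=S+N_0$. Then $T_1(S_0)\sim N(0,I+V)$, which is the law of $\sum_iW_i(\phi_i)+N_1$ under $\mathbb G_0$. Draw $(W,N_1)$ from its conditional law given that this sum equals $T_1(S_0)$. This couples $U\sim\mathbb P_0$ with $W\sim\mathbb G_0$.

Let $K$ be the conditional law of $W$ given $U$, and $K'$ that of $U$ given $W$. By Jensen's inequality, both distances in (a) are at most $\mathrm E|\Lambda_0-\Lambda_1|$, where $\Lambda_0=d\mathbb P_h/d\mathbb P_0(U)$ and $\Lambda_1=d\mathbb G_h/d\mathbb G_0(W)$.

Let $\Psi_t=\log\mathrm Ee^{\langle h,S_t\rangle}$ and $L_t=\exp\{\langle h,T_t(S_0)\rangle-\Psi_t\}$. For $k=0,1$ we have $L_k=\Lambda_ke^{\langle h,N_k\rangle-|h|^2/2}$ with independent factors. Hence $\mathrm E|L_k-\Lambda_k|\le|h|$.

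Let $\mu_t^h$ and $F_t^h$ denote $\mu_t$ and $F_t$ multiplied by $e^{\langle h,y\rangle-\Psi_t}$. Step 1 gives $\dot\Psi_t=\int\langle h,F_t^h\rangle$. Differentiating $L_t$ along the flow,
$$\mathrm E|L_1-L_0|\le\int_0^1\|\langle h,F_t^h\rangle-\dot\Psi_t\mu_t^h\|_{L^1}dt\le2\int_0^1\inf_{b\in\mathbb R}\|\langle h,F_t^h\rangle-b\mu_t^h\|_{L^1}dt. \tag{A.6}$$

**Step 3: an estimate for sums.** Under $\bar{\mathrm E}$, give $U$ the law $\mathbb P_{ah}$ and leave $U^\circ$ unchanged. Independence is preserved, and each marginal density is at most $e^2$.

Let $|\cdot|_t$ be the norm induced by $C_t^{-1}$ on vectors and tensors. Put $\bar t=\max\{t,1/(n+1)\}$. Since $V\le nI$, we have $C_t\ge\bar t(I+V)$.

Let $c_i$ be scalar functions of $(U_i,U_i^\circ)$. Let each of $(x_{i1})_i,\dots,(x_{ik})_i$ be one of the sequences $(\phi_i^j)_i$ or $(\psi_i^j)_i$. We claim that, for $1\le k\le3$,
$$\bar{\mathrm E}\Big\|\sum_ic_i\partial_{x_{i1}}\cdots\partial_{x_{ik}}\gamma_t(\cdot+w_i)\Big\|_{L^1}\lesssim\frac\kappa{\sqrt{\bar t}}\Big(\sum_i\mathrm E\,c_i^2\prod_{l=2}^k|x_{il}|_t^2\Big)^{1/2}. \tag{A.7}$$
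We also claim the same bound for $k=0$, after $(\sum_i\bar{\mathrm E}c_i)\gamma_t$ is subtracted inside the norm.

Let $x_i$ be $x_{i1}$ or $w_i$, and let $A_i$ be a tensor depending on $(U_i,U_i^\circ)$. Then $|x_i|_t\le1$ and $\sum_i\bar{\mathrm E}x_ix_i^{\mathsf T}\le e^2\kappa^2C_t/\bar t$. Pairing with a unit tensor and applying Cauchy–Schwarz gives
$$\Big|\sum_i\bar{\mathrm E}\,x_i\otimes A_i\Big|_t^2\le\frac{e^2\kappa^2}{\bar t}\sum_i\bar{\mathrm E}|A_i|_t^2.$$
By independence, the variance of $\sum_ix_i\otimes A_i$ is at most $\sum_i\bar{\mathrm E}|A_i|_t^2$. Hence
$$\bar{\mathrm E}\Big|\sum_ix_i\otimes A_i\Big|_t^2\lesssim\frac{\kappa^2}{\bar t}\sum_i\mathrm E|A_i|_t^2. \tag{A.8}$$

By Taylor expansion, the function in (A.7) equals
$$\sum_{l\ge0}\frac1{l!}\nabla^{k+l}\gamma_t\Big[\sum_ic_i\,x_{i1}\otimes\cdots\otimes x_{ik}\otimes w_i^{\otimes l}\Big].$$
The $L^2$ formula for Hermite polynomials gives $\|\nabla^d\gamma_t[A]\|_{L^1}\le\sqrt{d!}\,|A|_t$. Apply (A.8) to each term, using $|w_i|_t\le1$ and $\sum_l\sqrt{(k+l)!}/l!<\infty$. The only term not covered is $k=l=0$, which after centering is bounded by its standard deviation. This proves both claims.

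**Step 4: proof of (a).** Put $y_0=aS+C_th$. Completing the square gives $\mu_t^h(y)=\bar{\mathrm E}\gamma_t(y-y_0)$. In the same way, the contribution of (A.5) to $\langle h,F_t^h\rangle$ is
$$\bar{\mathrm E}\sum_i\langle h,z_i\rangle e^{-\langle h,w_i\rangle}\big(\partial_{p_i}-\langle h,p_i\rangle\big)\big(\partial_{q_i}-\langle h,q_i\rangle\big)\gamma_t(y-y_0+w_i).$$
The common shift $y_0$ does not affect $L^1$ norms. Expand the product and apply (A.7). The centering for $k=0$ contributes a constant multiple of $\mu_t^h$, which (A.6) allows.

At level $j$ we have $|q_i|_t^2\le\ell_{ij}/\bar t$. The term with two derivatives is therefore bounded by a constant times
$$\kappa\,\bar t^{-1}\Big(\sum_i\ell_{ij}\mathrm E\langle h,z_i\rangle^2\Big)^{1/2}.$$
Since $|\langle h,p_i\rangle|\le1$, Cauchy–Schwarz bounds the other terms by a constant times $\kappa\,\bar t^{-1/2}(\|G_jh\|_{L^4}^2+\|G_{j-1}h\|_{L^4}^2)$. Integrating over $t$ and summing over $j$ proves (a).

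**Step 5: proof of (b).** Under $\mathbb P_h$, the vector $S+N_0+h$ has density $\mu_0^h$. Removing the shift $h$ costs at most $|h|$ in total variation. The conditional law used by $K_0$ maps $\mu_1^h$ exactly to $\mathbb G_h$. It remains to bound
$$\|\mu_1^h-\mu_0^h\|_{L^1}\le2\int_0^1\inf_b\|e^{\langle h,\cdot\rangle-\Psi_t}\partial_t\mu_t-b\mu_t^h\|_{L^1}dt.$$
Use (A.4) without telescoping. The tilted derivative is a bounded combination of terms
$$\bar{\mathrm E}\sum_ie^{-\langle h,w_i\rangle}\prod_{l=1}^3\big(\partial_{x_{il}}-\langle h,x_{il}\rangle\big)\gamma_t(y-y_0+w_i),\qquad x_{il}\in\{\phi_i,\psi_i\}.$$
For these vectors (A.7) holds with $\kappa=1$. After expansion, Cauchy–Schwarz bounds every term by a constant times $t^{-1/2}\{(\sum_i\mathrm E|\phi_i|_t^4)^{1/2}+\|Gh\|_{L^4}^2\}$. This proves (b). ∎

### A.4 Proof of Theorem 3.1

We condition on the pilot sample and all covariates, and work on the events of Lemmas 3.1(ii) and 3.2. Their complement costs at most $n^{-c}$. We then average the conditional bounds over the covariates in $\mathcal I$, writing $\mathrm E_X$ for this average. Both $h=\theta-\tilde\theta$ and $\tilde\Sigma$ are fixed under $\mathrm E_X$. Write $v_i=\langle Z_i,v\rangle$ and $Gv=(g_i(v))_{i\in\mathcal I}$.

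**Step 1: preliminary bounds.** For any perturbation $v$, Lemma 3.1(ii) gives $\|v_i\|_0\prec n^{\eta-c_1/2}|v|$ and $\|v_i\|_4\prec n^\eta|v|$. By interpolation,
$$\|v_i\|_{C^1}\lesssim\|v_i\|_2\prec n^{\eta-c_1/4}|v|. \tag{A.9}$$
Take $\eta<c_1/8$. Lemma 3.2 and (2.6) give $|h|+|h^*|\prec n^{-\eta/2}$, so $h_i=Q_i-\tilde Q_i$ is polynomially small in $C^1$.

It follows that $\tilde Q_i'\ge1/(2M)$ and $\tilde Q_i(\mathcal T)\subset Q_i(\mathcal U)$. In the partial model, $\tilde Q_i(\mathcal T)$ lies in the interior of $Q_i(\mathcal U)$. The $C^3$ norms of $Q_i$, $\tilde Q_i$ and $Q_i^{-1}$ are $\prec1$. Hence
$$\sup|g_i(v)|\prec\|v_i\|_{C^1},\qquad\|v_i\|_1\prec\|g_i(v)\|_{L^2(P_0)}\prec\|v_i\|_1. \tag{A.10}$$

Let $J=\lceil\log n\rceil$ and $\lambda_j=e^{-j}$. For $0<j<J$, let $\Pi_j$ be the spectral projection of $\tilde\Sigma$ for $[\lambda_j,\infty)$. Set $\Pi_0=0$ and $\Pi_J=I$. These projections and their increments are contractions for $|\cdot|$ and for $\|\cdot\|_{l,\tilde\Sigma+1/n}$.

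If $v$ is $h$ or some $\Pi_jh^*$, interpolation and Lemma 3.1(ii) give
$$\|v\|_{l,\Sigma+1/n}\prec n^{\eta/2}\varepsilon^{1-l/r},\qquad l=0,1,2. \tag{A.11}$$
By (A.10), Cauchy–Schwarz and Lemma 3.1(i),
$$\|Gv\|_{L^4}^4\prec\sum_i\|v_i\|_1^2\|v_i\|_2^2,\qquad\mathrm E_X\sum_i\|v_i\|_1^2\|v_i\|_2^2\prec n^{1+2\eta}\varepsilon^{4-6/r}=:a_n^2. \tag{A.12}$$

**Step 2: linearization.** For $u\in[\tau_1,\tau_2)$, we have $P(U_i\le u)=H_i(u)$, where $H_i=Q_i^{-1}\circ\tilde Q_i$. The $P_0$-density of $U_i$ is therefore $q_i=1+D(\mathrm{id}-H_i)$. It does not depend on the unmodeled tails.

Taylor's formula gives $\mathrm{id}-H_i=h_i/\tilde Q_i'-e_i$, where
$$e_i=\frac{h_ih_i'}{Q_i'\tilde Q_i'}+h_i^2\int_0^1(1-x)(Q_i^{-1})''(Q_i-xh_i)\,dx.$$
Since $H^1(\mathcal T)$ is an algebra, $\|e_i\|_1\prec\|h_i\|_1\|h_i\|_2$. Now $q_i=1+g_i(h)-De_i$ and $|g_i(h)|\le1/2$, so
$$\|2(\sqrt{q_i}-1)-g_i(h)\|_{L^2(P_0)}\prec\|h_i\|_1\|h_i\|_2. \tag{A.13}$$

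Let $q_i^*$ be the density proportional to $e^{g_i(h^*)}$. Expanding the exponential gives $\|2(\sqrt{q^*}-1)-Gh^*\|_{L^2}\lesssim\|Gh^*\|_{L^4}^2$. By (2.6), $\|G(h-h^*)\|_{L^2}\prec n^{-1/2}$.

The total variation distance between the two product laws is at most $\|\sqrt q-\sqrt{q^*}\|_{L^2}$. That between two white noises is at most the $L^2$ distance of their means. At an average cost $\prec a_n+n^{-1/2}$, we may thus replace the law of $(U_i)$ by $\mathbb P_{h^*}$, and the white noises representing $(R_i)$ by $\mathbb G_{h^*}$.

**Step 3: coupling.** Let $\phi_i^j(u)\in E$ represent $v\mapsto g_i(\Pi_jv)(u)$. By (A.9) and (A.10), $|\phi_i^j|\le1$. By (A.10) and Lemma 3.1(ii),
$$\|v\|_r^2+\|v\|_{1,n\tilde\Sigma}^2\prec n^{2\eta}\|v\|_*^2,\qquad\|G_jv\|_{L^2}^2\prec\|v\|_{1,I+n\tilde\Sigma}^2.$$
We may therefore take $\kappa\prec n^\eta$.

On the range of $\Pi_j$, we have $(I+n\tilde\Sigma)^{\omega-1}\prec n^{\omega-1}(\tilde\Sigma+\lambda_j)^{-1}$. Apply (A.1) with $A=n\tilde\Sigma$ and $z=\Pi_jZ_i$ or $z=\Pi_{j-1}Z_i$. This allows the choice
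$$\ell_{ij}\prec n^{2\eta+\omega-1}\langle Z_i,(\Sigma+\lambda_j)^{-1}Z_i\rangle.$$
By the definition of $\Pi_j$ and (A.11),
$$\|(\Pi_j-\Pi_{j-1})h^*\|_{1,\Sigma}^2\prec\min\{\lambda_j,\,n^\eta\varepsilon^{2-2/r}\}\le n^\eta\lambda_j^\nu\varepsilon^{(2-2/r)(1-\nu)}.$$
By Lemma 3.1(i), the quadratic form in $\ell_{ij}$ has $L^2$ norm $\prec\lambda_j^{-\nu}$. Cauchy–Schwarz now shows that the average of $\sum_i\ell_{ij}\int\langle h^*,\phi_i^j-\phi_i^{j-1}\rangle^2dP_0$ over our event is
$$\prec n^{3\eta+\omega-(1-1/r)m/(m+1)}=:b_n^2.$$

Proposition 3.1(a) bounds the average total error, in either direction, by a quantity
$$\prec n^{-\eta/2}+n^\eta(a_n+b_n)+n^{-1/2}.$$
The condition $r>3+3/(2m)$ says exactly that $n\varepsilon^{4-6/r}$ is a negative power of $n$. It also gives $m/(m+1)>1/r$, and $(r-1)/r^2>\omega$ for $r\ge4$. For small $\eta$, the bound is therefore at most $n^{-c}$.

The maps $\phi_i^j$ involve only the pilot sample and the covariates. The flow and the conditional laws can be chosen measurably in these variables. Hence the kernels do not depend on the law of $(X,Y)$. ∎

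### A.5 Proof of Theorem 3.2

Split the sample into halves. Let $\mathcal M_n$ consist of $(X_i,Y_i)$ on the first half and $(X_i,\Xi_i)$ on the second.

Given a pilot, subtract its drift from $\Xi_i$ and apply the $L^2$ isometry $f\mapsto(f\circ\tilde Q_i)(\tilde Q_i')^{1/2}$. This invertible map produces a white noise with mean $2(\sqrt{q_i}-1)$. By (A.12) and (A.13), these means may be replaced by $g_i(h)$ at an average cost $\prec a_n$. Section A.4, with the first half as the pilot sample, then gives $\Delta(\mathcal E_n,\mathcal M_n)\le n^{-c}$.

That argument uses only that the pilot lies in $\mathcal B$, is computed from the other half, and has the accuracy stated in Lemma 3.2. We may therefore repeat it on the first half, using the white noise pilot and the covariates of the second half. This gives $\Delta(\mathcal M_n,\mathcal G_n)\le n^{-c}$. ∎

### A.6 Proof of Theorem 3.3

As in Brown and Zhang (1998), we exhibit a decision problem whose Bayes risks in the two experiments differ.

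*Design.* Fix a small $\varrho\in(0,1/2)$. Let $k=\lceil An\log n\rceil$ with $A=A(\varrho)$ large, and draw $k^5$ independent uniform vectors $x_j\in\{\pm k^{-1/2}\}^k$. The following properties hold with probability tending to one.

- The Gram matrix of any $2n$ of these vectors is within $\varrho$ of the identity in operator norm. This is the restricted isometry property (Baraniuk et al., 2008, Theorem 5.2).
- The empirical second and fourth moment tensors of $\sqrt k\,x_j$ are within $1/2$ of their means in Hilbert–Schmidt norm. Indeed, the expected squared distances are at most $1/k$.

Fix such vectors, embed $\mathbb R^k$ isometrically in $L^2[0,1]$, and let $X$ be uniform on $\{\pm x_j\}$. Then Assumption 1 holds.

*Prior.* Let $\theta(\tau)=(\tau,\tau(1-\tau)b)$ with $b\sim N(0,I_k/n)$. With probability tending to one, $|b|^2\le2k/n$ and $\max_j|\langle x_j,b\rangle|\le n^{-1/2}\log n$. On this set Assumption 2 holds with $M=\log n$. We condition the prior on this set, which changes it by $o(1)$ in total variation.

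*Posterior.* Put $\mu_i=\langle X_i,b\rangle$. Uniformly in $y$, we have $p(y\mid X_i)=1+\mu_i(2y-1)+O(\mu_i^2)$. Consider the product of the prior with the law of the data at $b=0$. Let $S=\sum_i\zeta_iX_i$, where $\zeta_i=2Y_i-1\in[-1,1]$ in $\mathcal E_n$ and $\zeta_i=\int(2y-1)\,d\Xi_i\sim N(0,1/3)$ in $\mathcal G_n$.

The sampled indices $j$ are distinct with probability tending to one. The Gram property and Chebyshev's inequality give $\sum_i\mu_i^2\to1$ and $|S|^2/n\to1/3$ in probability. In both experiments the log-likelihood ratio is therefore
$$\langle b,S\rangle-|S|^2/(2n)+o_P(1).$$
The leading terms are bounded in probability, and their exponential has mean one under the Gaussian prior. By Scheffé's lemma, the joint law of $b$ and the data is within $o(1)$ of the law under which the data follow the null distribution and $b\mid\text{data}\sim N(S/n,I_k/n)$.

*Decision problem.* The statistician chooses a unit vector $w$ in the span of at most $\varrho n$ of the $x_j$, and wins if $\langle b,w\rangle>0$. The best winning probability is
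$$\mathrm E\,\Phi\big(\sup_w\langle S,w\rangle/\sqrt n\big)+o(1),$$
where $\Phi$ is the standard normal distribution function.

In $\mathcal E_n$, the Gram property and $|\zeta_i|\le1$ give $\sup_w\langle S,w\rangle\le\sqrt2(\sqrt\varrho+\varrho)\sqrt n\le3\sqrt{\varrho n}$.

In $\mathcal G_n$, let $\bar\zeta$ keep the $\lfloor\varrho n\rfloor$ entries of $\zeta$ that are largest in modulus, and take $w$ proportional to $\sum_i\bar\zeta_iX_i$. Then $\langle S,w\rangle\ge(|\bar\zeta|-\varrho|\zeta|)/\sqrt2$. The limit in probability of $|\bar\zeta|^2/(\varrho n)$ tends to infinity as $\varrho\downarrow0$, because the normal law has unbounded support. For small $\varrho$, we thus have $\langle S,w\rangle\ge4\sqrt{\varrho n}$ with probability tending to one.

It follows that $\liminf_n\delta(\mathcal E_n,\mathcal G_n)\ge\Phi(4\sqrt\varrho)-\Phi(3\sqrt\varrho)>0$. ∎

### A.7 Proof of Theorem 3.4

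By Gaussian conditioning, the kernel $K_0$ can be realized as $W_i=W_i^\circ+g_i(\hat h)\,dP_0$, with $\hat h$ as in (2.7). By (2.5), the corresponding curves are the $\hat R_i$. In view of Section A.4, only the integral in Proposition 3.1(b) remains to be bounded.

Put $n_t=nt+1/\varepsilon$. Interpolation gives $\varepsilon^{-1}\|v\|_{1,\Sigma}^2\prec\|v\|_r^2+\varepsilon^{-2}\|v\|_{0,\Sigma}^2$. With (A.10) and Lemma 3.1(ii), this yields
$$\|v\|_r^2+n_t\|v\|_{1,\Sigma}^2\prec n^{2\eta}\big(|v|^2+t\|Gv\|_{L^2}^2\big).$$
By duality and (A.1),
$$\langle\phi_i,(I+tV)^{-1}\phi_i\rangle\prec n^{2\eta}\langle Z_i,(I+n_t\Sigma)^{\omega-1}Z_i\rangle.$$
Since $\omega<\nu$, Lemma 3.1(i) shows that the last quadratic form has $L^2$ norm $\prec\sum_k\sigma_k(1+n_t\sigma_k)^{\omega-1}\prec n_t^{\nu-1}$. The average of the integral is therefore
$$\prec n^{2\eta}\int_0^\infty x^{-1/2}(x+1/\varepsilon)^{\nu-1}dx\lesssim n^{2\eta}\varepsilon^{1/2-\nu}.$$
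Here we used $\nu<1/2$, which is the condition $m>1/2$. For small $\eta$, this is at most $n^{-c}$. ∎

### A.8 Proof of Corollary 3.1

If the curves follow (2.3) exactly, then $\hat\theta-\theta_\lambda=\Gamma$. Total variation cannot increase under a measurable map, so (i) follows. Part (ii) follows from (i), the identity $\theta_\lambda-\theta=-\lambda(\hat\Sigma+\lambda)^{-1}\theta$, and the bound $\|\theta(\tau)\|\le C_0M$. For (iii), compose any decision rule with the kernels of Theorems 3.1 and 3.2. ∎
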